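# A short proof of the minimax rates for functional PCA from sparse to dense designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Yao (2026) found the minimax rates for estimating an eigenfunction of diverging index, and a leading principal subspace of diverging dimension, from curves observed with noise at random times. We give a short, self-contained proof of their upper and lower bounds, treating both targets at once. The upper bound uses one variance calculation, two linear-algebra lemmas and Markov's inequality. The lower bound uses one hypercube argument and the data-processing inequality. The proof also needs weaker hypotheses than the original.

## 1. Setting and results

### The model

Let $X_1,\dots,X_n$ be independent copies of a centred process $X$ on $[0,1]$, with covariance operator $C=\sum_k\mu_k\,\phi_k\otimes\phi_k$ on $L^2[0,1]$. We observe $T_{ir}$ and
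$$Y_{ir}=X_i(T_{ir})+\varepsilon_{ir},\qquad 1\le i\le n,\quad 1\le r\le m_i .$$
The times are i.i.d. uniform. The errors are i.i.d. and centred, with variance $\sigma^2$. Curves, times and errors are independent.

Fix constants $a>1$, $s,\tau>0$ and $e,\kappa,B\ge1$. We assume $m_i\ge2$ and $m/\kappa\le m_i\le\kappa m$, where $m\ge1$. We write $\|\cdot\|$ for Hilbert-space and operator norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\|\cdot\|_1$ for the trace norm.

Let $V_1\subset V_2\subset\cdots$ be a sieve with $\dim V_K=K$ and dense union. Let $\Pi_K$ be the orthogonal projector onto $V_K$. The covariance estimator is the symmetric operator $\hat C$ on $V_K$ given by
$$\langle \hat Cf,g\rangle=\frac1n\sum_{i=1}^n\frac1{m_i(m_i-1)}\sum_{r\ne r'}Y_{ir}f(T_{ir})\,Y_{ir'}g(T_{ir'}).$$
Its orthonormal eigenfunctions $\hat\phi_1,\dots,\hat\phi_K$ are ordered by decreasing eigenvalue.

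The assumptions of Yan and Yao [10] are as follows.

- **(E)** $\kappa^{-1}k^{-a}\le\mu_k\le\kappa k^{-a}$ and $\mu_k-\mu_{k+1}\ge\kappa^{-1}k^{-a-1}$.
- **(A)** $\|(I-\Pi_K)\phi_k\|\le\kappa k^\tau K^{-s}$ whenever $K\ge2k^e$.
- **(G)** The sub-Gaussian norms satisfy $\sup_t\|X(t)\|_{\psi_2}\le\kappa$, $\|\varepsilon\|_{\psi_2}\le\kappa$ and $\|\langle X,f\rangle\|_{\psi_2}^2\le\kappa\langle Cf,f\rangle$ for all $f$.
- **(S)** $\sup_tf(t)^2\le BK\|f\|^2$ for all $f\in V_K$.

After enlarging $\kappa$, (G) implies

- **(M)** $\sup_t\mathbb EX(t)^4\le\kappa$, $\sigma^2\le\kappa$ and $\mathbb E\langle X,f\rangle^4\le\kappa\langle Cf,f\rangle^2$ for all $f$.

### Targets and rates

For $1\le\ell\le j$, put
$$S=\{j-\ell+1,\dots,j\},\qquad P=\sum_{k\in S}\phi_k\otimes\phi_k,\qquad \hat P=\sum_{k\in S}\hat\phi_k\otimes\hat\phi_k .$$
The case $\ell=j$ is the leading principal subspace, for which [10] uses the loss $\|\hat P-P\|_2^2/(2j)$. The case $\ell=1$ is the $j$th eigenfunction, because unit vectors $f,g$ satisfy
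$$\min_\pm\|f\pm g\|^2\le\|f\otimes f-g\otimes g\|_2^2\le2\min_\pm\|f\pm g\|^2 .$$

Define
$$d=\max\Big\{e,\frac{\tau+1}s\Big\},\qquad \rho=1+\frac{j^a}m,\qquad v=\frac{j^a\rho}{nm},\qquad K_*=\Big(\frac{j^{2\tau}}v\Big)^{1/(2s+1)},$$
so that $j^{2\tau}K_*^{-2s}=K_*v$. The two parts of the rate are
$$R_1=\frac{j^2\rho^2(1+\log\ell)}n,\qquad R_2=\ell K_*v=\ell\,j^{\frac{2as+2\tau}{2s+1}}\Big(\frac\rho{nm}\Big)^{\frac{2s}{2s+1}}.$$

### Previous results

For fully observed curves, the rates $j^2/n$ (for $\ell=1$) and $j^2(1+\log j)/n$ (for $\ell=j$) were known. See Hall and Horowitz [1] and Jirak and Wahl [3, 4] for upper bounds, and Wahl [9] for lower bounds.

For discrete observations, Hall, Müller and Wang [2] treated fixed $j$. Zhou, Wei and Yao [11] gave upper bounds for diverging $j$ when $s=2$, with an extra factor $j^{2/5}$ in the second term. The sharp result is the main theorem of [10].

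**Theorem 0** (Yan and Yao [10, Theorems 3.1–3.4]). *Assume (E), (A), (G) and (S). Let $\ell=1$ or $\ell=j$, and let $n\to\infty$.*

*(i) If $K\ge K_0j^d$ for a large constant $K_0$, and*
$$j^{2a+2}(1+K/m)^2\log n=o(n),\tag{1}$$
*then $\|\hat P-P\|_2^2=O_p(\ell j^{2\tau}K^{-2s}+R_1+\ell Kv)$.*

*(ii) The choice $K\asymp K_*$ gives $\|\hat P-P\|_2^2=O_p(R_1+R_2)$, provided that*
$$j=o\bigg[(nm)^{\frac1{d(2s+1)+a-2\tau}}\wedge(nm^2)^{\frac1{d(2s+1)+2a-2\tau}}\wedge\Big(\frac n{\log n}\Big)^{\frac1{2a+2}}\wedge\Big(\frac{n^{s-1/2}m^{2s}}{(\log n)^{s+1/2}}\Big)^{\frac1{2s(a+1)+2\tau+1}}\bigg].\tag{2}$$

*(iii) Assume (2). When $m>j^a$ and $R_2>R_1$, assume also that*
$$j^{(2\tau-a)(a+1)}=o\big((nm)^{2s-a}\big).\tag{3}$$
*Then, for some $c>0$,*
$$\liminf_n\ \inf_{\tilde P}\ \sup\ \mathbb P\{\|\tilde P-P\|_2^2\ge c(R_1+R_2)\}>0,$$
*where the infimum is over estimators and the supremum is over models satisfying the assumptions.*

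In (iii) the fixed class constant $\kappa$ is understood to be large enough, since otherwise the class can be empty.

### What is new

We prove two finite-sample theorems for every $1\le\ell\le j$. Section 4 checks that they contain Theorem 0. Put
$$\delta_K=\frac{j^a}n\Big(j^2\rho+\frac{Kj^a}m\Big)\Big(1+\frac Km\Big).$$

**Theorem 1.** *Assume (E), (A) and (M). There are constants $K_0,c_1$, depending only on $a,s,\tau,e,\kappa$, with the following property. If $K\ge K_0j^d$ and $x\ge1$, then with probability at least $1-1/x-c_1\delta_K$,*
$$\|\hat P-P\|_2^2\le c_1x\,\big(\ell j^{2\tau}K^{-2s}+R_1+\ell Kv\big).$$

**Theorem 2.** *Fix any sieve satisfying (S), any $\sigma>0$, and $\kappa\ge\kappa_0(a,B,\sigma)$. Assume $j\rho\le\sqrt n$. If $R_2>2R_1$, assume also that*
$$j^\tau\le K_*^s\qquad\text{and}\qquad K_*^2\rho\le nm.\tag{4}$$
*Then for every estimator $\tilde P$ there is a Gaussian model satisfying (E), (A) and (G), with noise variance $\sigma^2$, under which*
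$$\mathbb P\{\|\tilde P-P\|_2^2\ge c_2(R_1+R_2)\}\ge1/10 .$$
*Here $c_2>0$ depends only on $a,s,\tau,\kappa,B,\sigma$.*

The main contribution is the proof. From [10] we keep the split into sieve bias and stochastic error, the form of the entrywise variance bound, and the idea of rotating eigenfunctions into nearby and into distant directions. We use none of its results. Its detailed proofs are in a supplement that was not available to us, so the following comparison is with the proof as described in its main text.

- One argument covers eigenfunctions and subspaces. The upper bound uses no concentration inequality. As a result it needs neither sub-Gaussian tails, nor (S), nor the logarithm in (1).
- One hypercube argument, with two choices of parameters, replaces four constructions. These were a two-point rotation, a high-frequency hypercube, simultaneous cross-boundary rotations and a sign-matrix packing.
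- We need no likelihood estimate at the effective variances $\mu_k+\sigma^2/m$. It suffices to take the best of three elementary bounds, obtained by keeping only the noise, revealing the curves, or revealing the scores.

The separate results of [10] on covariance estimation and regression are not treated here.

Below, constants in $\lesssim$ depend only on the fixed parameters named in the theorem being proved.

## 2. Proof of the upper bound

Let $(\lambda_k,u_k)_{k\le K}$ be the ordered eigenpairs of $C_K=\Pi_KC\Pi_K$ on $V_K$. Put $P_K=\sum_{k\in S}u_k\otimes u_k$. Let $E=\hat C-C_K$, written as a matrix in the basis $(u_k)$. By the min–max principle, $\lambda_k\le\mu_k$.

Orthogonal projectors $Q,Q'$ of equal finite rank satisfy
$$\|Q-Q'\|_2^2=2\|(I-Q)Q'\|_2^2.\tag{5}$$
Summing the gaps in (E) gives, with $c_0=1/(a\kappa^2)$,
$$\mu_p-\mu_q\ge\frac{p^{-a}-q^{-a}}{a\kappa}\ge c_0\,\mu_p\,\frac{q-p}q\qquad(p<q).\tag{6}$$

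**Lemma 1 (variance).** *With $\nu_k=\mu_k+1/m$, we have $\mathbb E\,E_{pq}^2\lesssim\nu_p\nu_q/n$ for all $p,q\le K$.*

*Proof.* Consider one curve $X$ with $N=m_i$ observations, and condition on $X$. Write
$$Y_ru_p(T_r)=\alpha_p+\zeta_{pr},\qquad \alpha_p=\langle X,u_p\rangle .$$
The $\zeta_{pr}$ are centred and independent across $r$. Their variance is at most $\beta_p=\int(X^2+\sigma^2)u_p^2$. This curve's summand in $\langle\hat Cu_p,u_q\rangle$ is
$$Z=\alpha_p\alpha_q+\frac{\alpha_q}N\sum_r\zeta_{pr}+\frac{\alpha_p}N\sum_r\zeta_{qr}+\frac1{N(N-1)}\sum_{r\ne r'}\zeta_{pr}\zeta_{qr'} .$$
In the last sum, the term $(r,r')$ is uncorrelated with every other term except $(r',r)$. Hence
$$\mathbb E[Z^2\mid X]\le16\,(\alpha_p^2+\beta_p/N)(\alpha_q^2+\beta_q/N).$$
By (M), $\mathbb E\alpha_p^4\lesssim\lambda_p^2\le\mu_p^2$. By (M) and Jensen's inequality for the density $u_p^2$, $\mathbb E\beta_p^2\lesssim1$. Cauchy–Schwarz now gives $\mathbb EZ^2\lesssim\nu_p\nu_q$. Finally, $\mathbb EZ=\langle Cu_p,u_q\rangle$ and the $n$ summands are independent. ∎

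**Lemma 2 (bias).** *If $K\ge K_0j^d$ with $K_0$ large enough, then*
$$\lambda_p-\lambda_q\ge\tfrac12(\mu_p-\mu_q)\qquad(p\le j,\ p<q\le K),\tag{7}$$
*and $\|P_K-P\|_2^2\lesssim\ell j^{2\tau}K^{-2s}$.*

*Proof.* Put $r_k=(I-\Pi_K)\phi_k$ and $\eta=\kappa(2j)^\tau K^{-s}$. For large $K_0$ we have $K\ge2(2j)^e$ and $j^2\eta^2\le c_0/4$. By (A), $\|r_k\|\le\eta$ for $k\le2j$. Fix $p\le j$.

*Eigenvalues.* We have $C_K\succeq\mu_p\sum_{k\le p}\Pi_K\phi_k\otimes\Pi_K\phi_k$. The Gram matrix of the $p$ vectors $\Pi_K\phi_k$ is $I-(\langle r_k,r_l\rangle)_{k,l}\succeq(1-p\eta^2)I$. Therefore, using (6),
$$0\le\mu_p-\lambda_p\le j\eta^2\mu_p\le\tfrac12(\mu_p-\mu_{p+1}).\tag{8}$$
This gives (7). It also gives $|\mu_k-\lambda_p|\ge\frac12|\mu_k-\mu_p|$ for all $k$.

*Eigenvectors.* The residual $w=(C-\lambda_p)u_p$ is orthogonal to $V_K$. Put $x_k=\langle u_p,\phi_k\rangle$ and $w_k=\langle w,\phi_k\rangle=(\mu_k-\lambda_p)x_k$. Then
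$$|w_k|=|\langle w,r_k\rangle|\le\eta\|w\|\qquad(k\le2j).\tag{9}$$
Now $\|w\|^2=\langle w,Cu_p\rangle=\sum_k\mu_kx_kw_k$, and the terms with $k>p$ are nonpositive by (8). So (6) and (9) give
$$\|w\|^2\le\mu_p|w_p|+\sum_{k<p}\frac{\mu_k}{\mu_k-\mu_p}\,w_k^2\le\mu_p\eta\|w\|+\frac{j^2\eta^2}{c_0}\|w\|^2 .$$
Hence $\|w\|\le2\mu_p\eta$. For $k\le2j$ with $k\ne p$, it follows from (6) and (9) that
$$|x_k|=\frac{|w_k|}{|\mu_k-\lambda_p|}\lesssim\frac{j\eta^2}{|k-p|}\le\frac\eta{|k-p|}.$$
On the orthogonal complement of $\phi_1,\dots,\phi_{2j}$, the operator $\lambda_p-C$ is bounded below by $\lambda_p-\mu_{2j+1}\gtrsim\mu_p$. So the component of $u_p$ in that complement has norm $\lesssim\|w\|/\mu_p\lesssim\eta$. Altogether $\|u_p-x_p\phi_p\|^2\lesssim\eta^2$. Sum over $p\in S$ and use (5). ∎

The Ritz-value bound in (8) and the residual inequality (9) are known tools of Rayleigh–Ritz theory; see Knyazev [5, 6].

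Call a pair of indices in $\{1,\dots,K\}$ *crossing* if exactly one of them lies in $S$. Let $d_k$ be the minimum of $|\lambda_k-\lambda_l|$ over crossing pairs $\{k,l\}$. It is positive by (7). Put $W=\operatorname{diag}(1/d_k)$. Weighting the perturbation by gaps is in the spirit of [3, 4].

**Lemma 3 (perturbation).** *If $\|WE\|_2\le1/8$, then*
$$\|\hat P-P_K\|_2^2\le18\,\Gamma^2,\qquad\text{where}\quad\Gamma^2=\sum_{p\in S,\ q\notin S}\frac{E_{pq}^2}{(\lambda_p-\lambda_q)^2}.$$

*Proof.* Put $D=\hat P-P_K$ and $z=\|(I-P_K)\hat P\|_2$. By (5), $\|D\|_2=\sqrt2\,z$.

We first show that $z\le1/4$. Let $y$ be the midpoint of a spectral gap of $C_K$ bordering $S$. There are one or two such gaps. We have $|\lambda_k-y|\ge d_k/2$ for all $k$, so $\|(C_K-y)^{-1}E\|\le1/4$. Thus $C_K+tE-y$ is invertible for $0\le t\le1$, and no ordered eigenvalue crosses $y$ along this path. The eigenvalues $\hat\mu_p$ of $\hat C$ therefore satisfy $|\hat\mu_p-\lambda_q|\ge d_q/2$ for $p\in S$ and $q\notin S$. Since
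$$(\hat\mu_p-\lambda_q)\langle\hat\phi_p,u_q\rangle=\langle E\hat\phi_p,u_q\rangle,$$
we get $z\le2\|WE\|_2\le1/4$.

Next, $\hat P$ commutes with $C_K+E$. For $p\in S$ and $q\notin S$, this says
$$(\lambda_p-\lambda_q)\hat P_{pq}=E_{pq}+(DE)_{pq}-(ED)_{pq}.$$
Divide by $|\lambda_p-\lambda_q|\ge\max(d_p,d_q)$ and take Hilbert–Schmidt norms:
$$\|P_K\hat P(I-P_K)\|_2\le\Gamma+\|DEW\|_2+\|WED\|_2\le\Gamma+\tfrac{\sqrt2}4z .$$
The left side is at least $z-\|(I-P_K)\hat P(I-P_K)\|_2\ge z-z^2\ge\frac34z$. So $z\le3\Gamma$. ∎

**Proof of Theorem 1.** It remains to bound $\mathbb E\Gamma^2$ and $\mathbb E\|WE\|_2^2$. For a crossing pair put $\omega_{pq}=\nu_p\nu_q/(\lambda_p-\lambda_q)^2$. If $p<q$ then $p\le j$, so (6) and (7) give
$$\omega_{pq}\lesssim\rho\Big(\frac{p^a}{q^a}+\frac{j^a}m\Big)\frac{q^2}{(q-p)^2}\lesssim\begin{cases}j^2\rho^2/(q-p)^2,&q\le2j,\\ \rho\,(j/q)^a+nv,&q>2j.\end{cases}\tag{10}$$
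At most $2\min(r,\ell)$ crossing pairs have $q-p=r$, and $\sum_r\min(r,\ell)/r^2\lesssim1+\log\ell$. By Lemma 1,
$$\mathbb E\Gamma^2\lesssim\frac{j^2\rho^2(1+\log\ell)+\ell\,(j\rho+Knv)}n\lesssim R_1+\ell Kv .$$

Each $d_k$ equals $|\lambda_k-\lambda_l|$ for a crossing pair with $l\in\{j-\ell,\,j-\ell+1,\,j,\,j+1\}$. For these $l$ we have $\nu_l\gtrsim\rho j^{-a}$. Also, by (10), the sum of $\omega_{kl}$ over crossing pairs containing $l$ is $\lesssim j^2\rho^2+Knv$. Hence
$$\mathbb E\|WE\|_2^2\lesssim\frac1n\sum_{k\le K}\frac{\nu_k}{d_k^2}\sum_{q\le K}\nu_q\lesssim\frac{j^a}{n\rho}\,(j^2\rho^2+Knv)\Big(1+\frac Km\Big)=\delta_K .$$
Apply Markov's inequality to $\Gamma^2$ and to $\|WE\|_2^2$, and combine Lemmas 2 and 3. ∎

## 3. Proof of the lower bound

Call the case $R_2\le2R_1$ *near* and the case $R_2>2R_1$ *far*. Since $v\le\rho^2/n$ and $\ell\le j$, the far case forces $K_*>2j$. In that case put $M=\lfloor K_*\rfloor\ge2j$.

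Let $\epsilon\le1/100$ be a small positive constant. Constants in $\lesssim$ do not depend on $\epsilon$.

### Step 1. A random basis

Applying (S) to $\sum_k\chi_k(t)\chi_k$ shows that every orthonormal family $(\chi_k)$ in $V_K$ satisfies
$$\sum_k\chi_k(t)^2\le BK\qquad\text{for all }t.\tag{11}$$
Individual basis functions can still have high peaks. We remove their effect by a random rotation.

Put $L=\lceil j/3\rceil$ and $I_0=\{j-L+1,\dots,j+L\}$. Put $I_1=\{M+1,\dots,2M\}$ in the far case and $I_1=\emptyset$ in the near case. These blocks are disjoint. Each nonempty block $I$ satisfies $\max I\le2\min I$ and $\max I\le2|I|$. In particular $I_0\subset[j/2,2j]$.

Take an orthonormal basis whose first $K$ elements span $V_K$ for every $K$. Rotate the elements of each block by an independent Haar orthogonal matrix. Call the resulting basis $(\psi_k)$. Then $\psi_k\in V_{2k}$ for all $k$.

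For fixed $t$, the vector $(\psi_k(t))_{k\in I}$ is uniform on a sphere. By (11) its squared radius is at most $2B|I|$. A coordinate of a uniform unit vector in $\mathbb R^N$ has fourth moment $3/(N(N+2))$. Hence
$$\mathbb E\Big(\sum_kx_k\psi_k(t)\Big)^4\lesssim\|x\|^4\qquad\text{for every fixed }x\in\mathbb R^{I_0\cup I_1}.$$
Now let $\Delta$ be a fixed symmetric matrix indexed by $I_0\cup I_1$. Diagonalising $\Delta$ and using the Minkowski and Cauchy–Schwarz inequalities, we get
$$\mathbb E\Big(\sum_{k,l}\Delta_{kl}\psi_k(t)\psi_l(t')\Big)^2\lesssim\|\Delta\|_1^2\qquad\text{for all }t,t',\text{ including }t=t'.\tag{12}$$

### Step 2. The hypercube

Put $\ell'=|S\cap I_0|=\min(\ell,L)\ge\ell/3$. We choose rectangles $F\times G$ of index pairs, each with an amplitude $h$.

- **Near case.** For each $N\in\{1,2,4,\dots\}$ with $2N-1\le\ell'$, take
$$F=\{j+1-r:N\le r<2N\},\qquad G=\{j+r:N\le r<2N\},\qquad h=\frac{\epsilon j\rho}{N\sqrt n}.$$
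- **Far case.** Take the single rectangle $F=S\cap I_0$, $G=I_1$, with $h=\epsilon\sqrt v$.

In both cases the sets $F,G$ are pairwise disjoint subsets of $I_0\cup I_1$, with $F\subset S$ and $G\cap S=\emptyset$.

Write $h_{pq}$ for the amplitude of the rectangle containing $(p,q)$, and put $H^2=\sum h_{pq}^2$. In the near case, each of the $\lfloor\log_2(\ell'+1)\rfloor$ rectangles contributes $\epsilon^2j^2\rho^2/n$. In the far case, $H^2=\epsilon^2\ell'Mv$. So in both cases
$$H^2\gtrsim\epsilon^2(R_1+R_2).\tag{13}$$

Attach to each pair a uniform sign $\theta_{pq}$. The signs are independent of each other and of the basis. Let $A$ be the skew-symmetric matrix with $A_{qp}=-A_{pq}=\theta_{pq}h_{pq}$ and all other entries zero. Define
$$U=\exp A,\qquad\phi_k=\sum_lU_{lk}\psi_l,\qquad\mu_k=k^{-a},\qquad X=\sum_k\sqrt{\mu_k}\,\xi_k\phi_k .$$
The scores $\xi_k$ are independent standard normal variables, and the errors are $N(0,\sigma^2)$.

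Since $A$ is skew-symmetric, $U$ is orthogonal. For two such matrices $A,A'$, the identity
$$\exp A-\exp A'=\int_0^1\exp(tA)\,(A-A')\exp((1-t)A')\,dt$$
shows that $\exp$ is 1-Lipschitz in both the operator norm and the trace norm. In particular $\|U-I\|\le\|A\|$.

### Step 3. Most models lie in the class

In the near case call every $\theta$ *good*. Here $\|A\|\le\max Nh\le\epsilon$, because $j\rho\le\sqrt n$.

In the far case call $\theta$ *good* if the $\ell'\times M$ sign matrix $(\theta_{pq})$ has operator norm at most $8\sqrt M$. Then, by (4),
$$\|A\|\le8\epsilon\sqrt{K_*v}=8\epsilon j^\tau K_*^{-s}\le8\epsilon.\tag{14}$$
The usual net argument [8, §4.4] shows that most $\theta$ are good. The norm is at most twice the maximum of $x^\top\theta y$ over $\frac14$-nets of the two unit spheres, and each net can be chosen with at most $9^M$ points. Hoeffding's inequality then gives
$$\mathbb P(\theta\text{ is not good})\le81^M\exp(-8M)<1/10 .$$

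We check the assumptions for every good $\theta$ and every realisation of the basis. Condition (E) is immediate.

*Condition (A).* This is trivial when $\phi_k\in V_{2k}$, which holds except for $k\in F$ in the far case. For such $k$ the approximation error vanishes if $K\ge2M$. If $2k^e\le K<2M$, then $\psi_k\in V_K$, so by (14) the error is at most
$$\|\phi_k-\psi_k\|\le\|A\|\le2^{3+\tau+s}\epsilon\,k^\tau K^{-s}.$$
This suffices for small $\epsilon$.

*Condition (G).* The model is Gaussian, so we only need to bound $\operatorname{Var}X(t)=\sum_k\mu_k\phi_k(t)^2$. If $(\chi_k)$ is orthonormal with $\chi_k\in V_{2k}$, then (11) and summation by parts give
$$\sum_k\mu_k\chi_k(t)^2\le2B\sum_k\mu_k .$$
In the near case this applies to $(\phi_k)$. In the far case it applies to $(\psi_k)$, and (11), (14) and (4) bound the difference:
$$\sum_k\mu_k\big(\phi_k(t)-\psi_k(t)\big)^2\le(j/2)^{-a}\|A\|^2\cdot2BM\le2^{a+1}B\,\frac{K_*^2\rho}{nm}\le2^{a+1}B .$$

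### Step 4. Neighbouring models are hard to distinguish

Let $\theta,\theta'$ be any two sign vectors, good or not, that differ at one pair. Let $F\times G$ be its rectangle and $h$ its amplitude. Write $\mathrm{KL}$ for the Kullback–Leibler divergence between the two joint laws of the basis and the data.

The matrices $U,U'$ are block diagonal and differ only in the block $J=F\cup G$. In this step we restrict them to that block. By the Lipschitz property,
$$\|U-U'\|_1\le\|A-A'\|_1=4h .$$
Let $\Lambda=\operatorname{diag}(\mu_k)_{k\in J}$, with largest entry $\mu_+$ and smallest entry $\mu_-$, and put $g=\mu_+-\mu_-$. In the basis $(\psi_k)$, the two covariance operators differ by the nonrandom matrix
$$\Delta=U\Lambda U^\top-U'\Lambda U'^\top .$$
Replacing $\Lambda$ by $\Lambda-\mu_-I$ does not change $\Delta$. Hence $\|\Delta\|_2\le\|\Delta\|_1\le8gh$.

For covariance matrices $\Sigma,\Sigma'\succeq\gamma I$, bounding the divergence by its symmetrised version gives
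$$\mathrm{KL}\big(N(0,\Sigma),N(0,\Sigma')\big)\le\tfrac12\operatorname{tr}\big[\Sigma'^{-1}(\Sigma-\Sigma')\Sigma^{-1}(\Sigma-\Sigma')\big]\le\frac{\|\Sigma-\Sigma'\|_2^2}{2\gamma^2}.\tag{15}$$
Revealing further variables can only increase $\mathrm{KL}$. We obtain three bounds.

1. *Keep only the noise.* Given the basis and the times, each curve's observations are centred Gaussian with covariance $\succeq\sigma^2I$. By (12), each of the $m_i^2$ entries of the covariance difference has mean square $\lesssim g^2h^2$. So (15) gives $\mathrm{KL}\lesssim nm^2g^2h^2$.

2. *Reveal the curves.* Given the basis and the curves, the law of the data does not depend on $\theta$. The coefficients $(\langle X_i,\psi_k\rangle)_{k\in J}$ have covariance $\succeq\mu_-I$. The other coefficients are independent of them and have the same law in both models. So (15) gives $\mathrm{KL}\lesssim ng^2h^2/\mu_-^2$.

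3. *Reveal the scores.* Given the basis, the scores and the times, the observations are independent Gaussians with variance $\sigma^2$. Only their means differ between the models. Averaged over scores and times, each squared difference of means equals $\|(U-U')\Lambda^{1/2}\|_2^2\le16\mu_+h^2$. So $\mathrm{KL}\lesssim nm\mu_+h^2$.

In the near case, $g\lesssim Nj^{-a-1}$ and $\mu_-\gtrsim j^{-a}$. Bounds 1 and 2 give
$$\mathrm{KL}\lesssim\epsilon^2\rho^2\min(mj^{-a},1)^2 .$$
In the far case, $g\le\mu_+\lesssim j^{-a}$. Bounds 1 and 3 give
$$\mathrm{KL}\lesssim\epsilon^2\rho\min(mj^{-a},1).$$
Since $\rho\min(mj^{-a},1)\le2$, we can fix $\epsilon$ so that $\mathrm{KL}\le1/2$ in both cases.

### Step 5. Assouad's argument

Given an estimator $\tilde P$, guess $\theta_{pq}$ by the sign of $\langle\tilde P\psi_p,\psi_q\rangle$. Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ shows that neighbouring laws are within total variation distance $1/2$. Conditioning on the other signs, we see that each guess is wrong with probability at least $1/4$ (cf. [7, Chapter 2]).

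Let $Z$ be the sum of $h_{pq}^2$ over the wrong guesses. Then $0\le Z\le H^2$ and $\mathbb EZ\ge H^2/4$. Therefore
$$\mathbb P(Z\ge H^2/16)\ge1/5 .$$

Let $P_0=\sum_{k\in S}\psi_k\otimes\psi_k$. In the basis $(\psi_k)$ we have $P=\exp(A)P_0\exp(-A)$. For good $\theta$, Taylor's formula gives
$$\|P-P_0-[A,P_0]\|_2\le\tfrac12\|[A,[A,P_0]]\|_2\le\sqrt2\,\|A\|H\le H/8,$$
where we used $\|A\|\le8\epsilon$ and $\epsilon\le1/100$.

The $(q,p)$ entry of $P_0+[A,P_0]$ is $\theta_{pq}h_{pq}$. When the guess is wrong, the corresponding entry of $\tilde P$ differs from it by at least $h_{pq}$. So for good $\theta$,
$$\|\tilde P-P\|_2\ge\sqrt Z-H/8 .$$

With probability at least $1/5-1/10$, therefore, $\theta$ is good and $\|\tilde P-P\|_2\ge H/8$. Hence some fixed basis and some fixed good $\theta$ give $\|\tilde P-P\|_2\ge H/8$ with probability at least $1/10$. That model lies in the class by Step 3, and (13) proves Theorem 2. ∎

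## 4. Recovering the Yan–Yao theorem

Only a comparison of conditions remains. The definitions give
$$\frac{j^2\rho^2}n\le\delta_K\le\frac{2j^{2a+2}(1+K/m)^2}n,\qquad K_*^{2s+1}\asymp\min\{nm\,j^{2\tau-a},\ nm^2j^{2\tau-2a}\}.\tag{16}$$

**Proof of Theorem 0.**

(i) Condition (1) gives $\delta_K\to0$, so Theorem 1 applies.

(ii) By (16), the first two entries of (2) say that $j^d=o(K_*)$. The third says that $j^{2a+2}\log n=o(n)$. The fourth rearranges to
$$(nm\,j^{2\tau-a})^{1/(2s+1)}=o\Big(\frac{m\sqrt n}{j^{a+1}\sqrt{\log n}}\Big),$$
and the left side is at least $K_*$. So $K\asymp K_*$ satisfies the conditions of (i), which gives the rate $R_1+R_2$.

(iii) By the proof of (ii) and by (16), for large $n$ we have $j\rho\le\sqrt n$ and $j^\tau\le K_*^s$. It remains to check that $K_*^2\rho\le nm$ when $R_2>2R_1$.

If $m\le j^a$, then $K_*^2\rho/(nm)\le2j^aK_*^2/(nm^2)$, which tends to zero by (1) with $K\asymp K_*$.

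If $m>j^a$, then $\rho\le2$, and (3) gives
$$\Big(\frac{K_*^{a+1}}{nm}\Big)^{2s+1}\le\frac{j^{(2\tau-a)(a+1)}}{(nm)^{2s-a}}\to0 .$$
This suffices because $a>1$ and $K_*\ge1$. So Theorem 2 applies. ∎

The last step shows that (3), which amounts to $K_*^{a+1}=o(nm)$, can be weakened to $2K_*^2\le nm$.

**The extended ranges.** Remark 3.1 of [10] states the same rates in two larger ranges. Theorems 1 and 2 cover both. Note that the second condition in (4) is equivalent to $j^{2\tau-a}\le K_*^{2s-1}$.

*First range.* Here $a=s=\tau=2$, $e=1$ and $j=o\{n^{1/4}\wedge(nm)^{1/6}\wedge(nm^2)^{2/15}\}$. By (16), $j^{3/2}=o(K_*)$ and $K_*\lesssim(nm^2)^{1/5}$. So (4) holds eventually, and for $K\asymp K_*$,
$$n\delta_K\lesssim j^4+\frac{j^6}m+\frac{Kj^6+K^2j^4}{m^2}=o(n).$$

*Second range.* Here $e=1$ and $s>\tau+a+\frac12$, so $d=1$. The growth conditions imply $j^{2a+2}=o(n)$ and $j=o(y)$, where $y=m\sqrt n/j^{a+1}$. Take $K=\lceil\max(K_*,K_0j)\rceil$, so that $\ell Kv\lesssim R_1+R_2$. Since $K_*^{2s+1}\le y^2j^{2\tau+2}=o(y^{2s+1})$, we have $K=o(y)$, and so $\delta_K\to0$. If $R_2>2R_1$, then $K_*>2j$, which gives (4).

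In both ranges, $j\rho\le\sqrt n$ follows eventually from $\delta_K\to0$ and (16).
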